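# Banach spaces as models of finite-dimensional spaces: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti and Rosický describe Banach spaces as the models, in complete metric spaces, of the nest of finite-dimensional Banach spaces. We give a short proof using only filtered colimits of vector spaces and compactness of finite-dimensional balls. It also shows that the infinitary axiom for models, preservation of multiple pullbacks, is redundant. One clause of the original statement needs a correction: the comparison maps for $\varepsilon$-pullbacks and cotensors are bijections, but in general not isometries. We prove that a correction is necessary.

## 1. The theorem

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Let $\mathbf{CMet}$ be the category of complete metric spaces, with distance $\infty$ allowed, and nonexpanding maps. A *contraction* is a linear map of norm at most $1$. The category $\mathbf{Ban}$ of Banach spaces and contractions is enriched over $\mathbf{CMet}$ by $d(f,g)=\|f-g\|$. Let $\mathcal F$ be its essentially small full subcategory of finite-dimensional spaces.

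A *presheaf* is a $\mathbf{CMet}$-functor $H:\mathcal F^{\mathrm{op}}\to\mathbf{CMet}$. We write $xf$ for $H(f)(x)$. That $H$ is enriched means
$$d(xf,xg)\le\|f-g\|.\tag{1}$$
Morphisms of presheaves are natural transformations, with the supremum metric. Each Banach space $X$ gives a presheaf $NX=\mathbf{Ban}(-,X)$.

The nest $\mathcal F^{\mathrm{op}}$ of [DR, §6] involves two constructions besides ordinary colimits.

* For $\varepsilon>0$, the *$\varepsilon$-pushout* [RT] of $f:A\to B$ and $g:A\to C$ is the universal pair of contractions $u:B\to P$, $v:C\to P$ with $\|uf-vg\|\le\varepsilon$.
* For a finite metric space $S$, the *tensor* $S\cdot A$ is given by the universal family of contractions $c_s:A\to S\cdot A$, $s\in S$, with $\|c_s-c_{s'}\|\le d(s,s')$.

"Universal" means that every other such family factors through this one by a unique contraction. Existence is proved in §2.3. Writing $2_\varepsilon$ for two points at distance $\varepsilon$, the tensor $2_\varepsilon\cdot A$ is also the $\varepsilon$-pushout of $\mathrm{id}_A$ with itself.

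A presheaf $H$ is a **model** if it satisfies the following axioms.

* **(M1)** It sends finite colimits to limits in $\mathbf{CMet}$.
* **(M2)** It sends multiple pushouts of surjections, which are the dense maps of $\mathcal F$, to multiple pullbacks in $\mathbf{CMet}$.
* **(M3)** It sends $\varepsilon$-pushouts to $\varepsilon$-pullbacks and tensors to cotensors, in the sense that the comparison maps
$$H(P)\to\{(y,z)\in H(B)\times H(C): d(yf,zg)\le\varepsilon\},\qquad H(S\cdot A)\to\mathbf{CMet}(S,H(A))$$
are bijective.

**Theorem.** *The functor $N$ is an equivalence of $\mathbf{CMet}$-categories between $\mathbf{Ban}$ and the category of models. Moreover, a presheaf is already isomorphic to some $NX$ if it satisfies (M1) and the comparison maps for the tensors $2_\varepsilon\cdot A$ are surjective.*

The first sentence is [DR, Theorem 6.7], which the authors call their main accomplishment, with one correction. They treat the constructions in (M3) as weighted colimits in the enriched sense, which would require the comparison maps to be isometries. Section 3 shows that only the zero space meets that requirement. Asking for bijections weakens the hypothesis on $H$, so the substantial direction, that every model comes from a Banach space, only becomes stronger.

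### Previous work

The only earlier argument I know is that of [DR]. It invokes their representation theorem for enriched locally generated categories (Corollary 4.15, which rests on Theorems 4.14 and 2.18). It then passes to a directed diagram of isometries (Remark 4.13), uses an approximation lemma for convex metric spaces (Lemma 6.3), and concludes by adapting the argument of [BQR, 4.5].

Adámek and Rosický [AR, 7.6] had shown that, for $A\in\mathcal F$, the functor $\mathbf{Ban}(A,-):\mathbf{Ban}\to\mathbf{CMet}$ preserves directed colimits of isometries. Rosický [R1, Theorem 3.1] extended this to all directed colimits, and Chirvasitu [C1, Theorem 3.1] gave another proof. These results do not describe the presheaves $NX$ by limit axioms, and we do not use them.

### What is new

We build $X$ as a colimit of normed spaces and do not complete it. Maps into $X$ from finite-dimensional spaces then lift exactly to a stage of the colimit. One chain of inequalities identifies the metric of $H$, and completeness of $X$ follows at the end. The proof needs no local presentability, factorization systems, convex metric spaces or perturbation of bases. The redundancy of (M2) and the counterexamples of §3 also appear to be new.

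Several ingredients are familiar. The category of elements is the classical tool of Gabriel–Ulmer duality [GU]. It appears in [DR], as does testing distances with two-point spaces. The colimit norm is as in [AR, 2.5]. Step 2 below is Dini's argument, used similarly in [R1]. Passing from the open ball to the closed ball by completeness occurs in [R2].

## 2. Proof

### 2.1. Every model comes from a Banach space

Let $H$ satisfy the hypotheses in the second sentence of the theorem.

The *category of elements* of $H$ has as objects the pairs $(A,x)$ with $x\in H(A)$, abbreviated to $x$. An arrow $h:x\to y$ is a contraction with $x=yh$. This category is essentially small, and it is filtered by (M1):

* It is nonempty, since $H(0)$ is a point.
* Any $x\in H(A)$ and $y\in H(B)$ have arrows to the element $(x,y)$ of $H(A\sqcup B)\cong H(A)\times H(B)$.
* If $f,g:x\to y$, then $yf=yg$. So $y=zq$ for some $z$, where $q$ is the coequalizer of $f$ and $g$.

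**Step 1. The space $X$.** Let $V$ be the colimit, in vector spaces, of the filtered diagram $(A,x)\mapsto A$, with structure maps $i_x:A\to V$. As in any filtered colimit, finitely many vectors of $V$ lie in the image of a single $i_x$. Also, $i_xa=i_yb$ holds exactly when $ha=kb$ for some arrows $h:x\to z$ and $k:y\to z$. Put
$$p(v)=\inf\{\|a\| : v=i_xa\text{ for some }x\}.$$
This is a seminorm. For the triangle inequality, move two representatives to a common stage, which does not increase their norms, and add them.

Let $X$ be the normed space $V/\{p=0\}$, and let $\hat x:A\to X$ be the contraction induced by $i_x$. Then $\widehat{xf}=\hat xf$, and
$$\|\hat xa\|=\inf_{h:x\to z}\|ha\|.\tag{2}$$
Indeed, each $ha$ represents $i_xa$. Conversely, any representative $b$ of $i_xa$ satisfies $\|b\|\ge\|kb\|=\|ha\|$ for suitable arrows $h$ and $k$.

**Step 2. Formula (2) holds for operators.** We claim that, for $x\in H(B)$ and any linear map $u:A\to B$ with $A\in\mathcal F$,
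$$\|\hat xu\|=\inf_{h:x\to z}\|hu\|.\tag{3}$$
The inequality $\le$ holds because $\hat xu=\hat zhu$.

For the converse, let $r>\|\hat xu\|$. By (2), the open sets
$$U_h=\{a\in A:\|hua\|<r\}$$
cover the closed unit ball of $A$. They form a directed family: given $h$ and $h'$, filteredness provides arrows with $kh=k'h'$, and then $U_{kh}\supseteq U_h\cup U_{h'}$. Since the ball is compact, a single $U_h$ contains it. Thus $\|hu\|\le r$.

**Step 3. The map $x\mapsto\hat x$ is isometric.** Let $x\ne y$ in $H(A)$, and put $\varepsilon=d(x,y)$. This is finite by (1), since $x$ and $y$ have arrows to a common element. The hypothesis on $2_\varepsilon\cdot A$ gives an element $z$ and contractions $f,g$ with
$$x=zf,\qquad y=zg,\qquad\|f-g\|\le\varepsilon.$$
For every arrow $h:z\to w$, inequality (1) gives
$$\varepsilon=d(whf,whg)\le\|h(f-g)\|\le\|f-g\|\le\varepsilon.$$
Hence $\|\hat x-\hat y\|=\|\hat z(f-g)\|=\varepsilon$ by (3).

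**Step 4. Every contraction $t:A\to X$ with $A\in\mathcal F$ is some $\hat x$.** First suppose $\|t\|<1$. Lifting the images of a basis of $A$ to a single stage, write $t=\hat yu$ with $u$ linear. By (3), there is an arrow $h:y\to z$ with $\|hu\|<1$. So $x=z(hu)$ is defined, and
$$\hat x=\hat zhu=\hat yu=t.$$
The image of $H(A)$ therefore contains all operators of norm less than $1$. By Step 3 this image is complete, hence closed, so it contains all contractions.

Thus $x\mapsto\hat x$ is a natural isometric bijection from $H(A)$ onto the contractions $A\to X$. Taking $A=\mathbb K$ shows that the closed unit ball of $X$ is complete. Hence $X$ is a Banach space and $H\cong NX$.

### 2.2. The functor $N$ is fully faithful

Let $\alpha:NX\to NY$ be natural. For each finite-dimensional subspace $A\subseteq X$, with inclusion $j_A$, we get a contraction $\alpha(j_A):A\to Y$. By naturality these agree under restriction, so they define a contraction $T:X\to Y$.

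Any $f\in NX(B)$ factors as $j_Af'$ through its image $A$, and therefore $\alpha(f)=\alpha(j_A)f'=Tf$. Thus $\alpha=NT$. Finally,
$$d(NT,NT')=\sup_f\|(T-T')f\|=\|T-T'\|,$$
where maps $f:\mathbb K\to X$ already give the supremum.

### 2.3. The constructions exist, and each $NX$ is a model

We use generators and relations. Let $E$ be a finite-dimensional vector space spanned by a possibly infinite family $(e_i)$, and let $0\le r_i<\infty$. Define a seminorm, using finite sums, by
$$\rho(v)=\inf\Big\{\sum|\lambda_i|r_i : v=\sum\lambda_ie_i\Big\},$$
and put $P=E/\{\rho=0\}\in\mathcal F$. For every Banach space $X$, contractions $P\to X$ correspond exactly to linear maps $t:E\to X$ satisfying all the bounds $\|te_i\|\le r_i$.

Each construction in (M1)–(M3) is specified by such bounds.

* In (M1) and (M3), a cocone is a finite family of contractions $t_j:A_j\to X$ subject to conditions $\|t_jf-t_kg\|\le\varepsilon$, with $\varepsilon=0$ for equations. Let $\iota_j$ be the inclusions into $E=\bigoplus A_j$. A cocone is then a linear map $t:E\to X$ with
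$$\|t\iota_ja\|\le\|a\|,\qquad\|t(\iota_jfb-\iota_kgb)\|\le\varepsilon\|b\|$$
for all vectors $a,b$ in the relevant spaces.
* In (M2), for surjections $q_j:A\to A_j$, a cocone is a linear map $t:A\to X$ with $\|ta\|\le\|a\|$ and $\|ta\|\le\|q_ja\|$ for all $a$ and $j$.

So in each case there is a universal cocone $(c_j)$ with vertex $P\in\mathcal F$. The images of its legs span $P$, and it is universal for all Banach spaces $X$. This says that all the comparison maps for $NX$ are bijective.

For (M1) and (M2) we must also show that they are isometric. Let $s:P\to X$ be linear, with $\|sc_j\|\le r$ for all $j$, where $r>0$. Here the cocone conditions are equations, so the contractions $sc_j/r$ form a cocone. It is induced by a contraction, which equals $s/r$ because the images of the $c_j$ span $P$. Hence $\|s\|=\sup_j\|sc_j\|$. Applying this to the difference of two contractions gives the required isometry.

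This proves the theorem. ∎

**Remark (normed spaces).** The same proof identifies normed spaces with models in arbitrary metric spaces. Only the closure argument in Step 4 must be replaced. Given a contraction $t$, choose $x,y$ with $\hat x=t/2$ and $\hat y=0$. By Step 3, $d(x,y)\le\frac12$, so we may write $x=zf$ and $y=zg$ with $\|f-g\|\le\frac12$. Then $k=2(f-g)$ is a contraction and $\widehat{zk}=t$.

## 3. Why the statement needs the correction

This section is not used in the proof. There are two strict ways to read "preserves finite weighted limits" in [DR]. One can require the comparison maps in (M3) to be isometries. Alternatively, one can require preservation only of those weighted limits that exist in $\mathcal F^{\mathrm{op}}$ in the enriched sense. Under neither reading is $N$ an equivalence onto the models.

**Proposition.**

1. *If $X\ne0$, the comparison map of $NX$ for $2_1\cdot\mathbb K$ is not isometric. Hence, under the first reading, every model is isomorphic to $N0$.*
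2. *Let $H$ be $N\mathbb K$ with all distances halved. Then $H$ preserves every enriched weighted limit that exists in $\mathcal F^{\mathrm{op}}$, but is not isomorphic to any $NX$.*

*Proof of 1.* Let $c_1,c_2:\mathbb K\to P=2_1\cdot\mathbb K$ be the universal pair, and put $v=c_1(1)-c_2(1)$. Then $\|v\|\le1$. Choose a unit vector $e\in X$. The points $e/2$ and $-e/2$ are at distance $1$, so they define a contraction $t:P\to X$ with $tv=e$. Thus $d(t,0)=1$. But the images of $t$ and $0$ under the comparison map are $(e/2,-e/2)$ and $(0,0)$, whose distance is $\frac12$. The last assertion follows from §2.1.

*Proof of 2.* Halving distances preserves completeness and inequality (1), so $H$ is a presheaf. Let $P$ be the enriched colimit in $\mathcal F$ of a diagram $D$ with weight $W$, with legs $c_w:D(j)\to P$ for $w\in W(j)$. For $m=1,2$, let $Q_m$ be the set of natural families of contractions $t_w:D(j)\to\mathbb K$ such that
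$$\|t_w-t_{w'}\|\le m\,d(w,w')\qquad(w,w'\in W(j)).$$
By the enriched universal property, $s\mapsto(sc_w)$ is an isometry from $\mathbf{Ban}(P,\mathbb K)$ onto $Q_1$ with the supremum metric. The $W$-weighted limit of $HD$ is $Q_2$ with half the supremum metric. So it suffices to prove $Q_2\subseteq Q_1$.

If $t\in Q_2$, then $t/2\in Q_1$ is induced by some $s$ with
$$\|s\|=\sup_w\|t_w/2\|\le\tfrac12.$$
The contraction $2s$ induces $t$, so $t\in Q_1$.

Finally, $H(\mathbb K)$ has diameter $1$, whereas the unit ball of a Banach space has diameter $0$ or $2$. ∎

An enriched tensor has the ordinary universal property too. Part 1 with $X=\mathbb K$ therefore shows that the enriched tensor of $\mathbb K$ with $2_1$ exists neither in $\mathcal F$ nor in $\mathbf{Ban}$, contrary to [AR, 4.5(3)] and [DR, 6.6]. Chirvasitu [C2] proved a similar failure of enriched tensors for unital $C^*$-algebras.
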